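\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}

\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\td}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title[Simultaneous ruin via time inversion]{Simultaneous Ruin in the Two-Dimensional Brownian Risk Model via Time Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} D\c{e}bicki, Hashorva and Michna found the exact asymptotics, for large initial capital, of the probability that two correlated Brownian portfolios are ruined at a common moment of a finite time interval. We give a short proof of their theorem for the whole range of parameters. By time inversion, this probability is exactly a Gaussian average of one infinite-time ruin function, which does not depend on the capital. Lundberg's inequality and dominated convergence then give the asymptotics, with no localisation in time and no weak convergence of processes. The limit law of the ruin time follows as well.

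\section{Two-Dimensional Brownian Risk Model}

Let a single portfolio have surplus $u+c_1t-W_1(t)$, where $u>0$ is the initial capital, $c_1$ is the premium rate and $W_1$ is a standard Brownian motion. The basic ruin formula of this model is
\begin{equation}\label{one}
h_1(x)\coloneqq\pk{\exists_{t\ge0}: W_1(t)-t>x}=\min(1,e^{-2x}),\qquad x\in\R.
\end{equation}
Although \eqref{one} concerns an infinite horizon, it also governs a finite one. Indeed, the classical formula for the maximum of a Brownian bridge gives
\begin{equation}\label{bridge}
\pk{\exists_{t\in[0,1]}: W_1(t)-c_1t>u}=\E{h_1\bigl(u(u+c_1-W_1(1))\bigr)}.
\end{equation}

This note rests on the counterpart of \eqref{bridge} for two portfolios. Take independent standard Brownian motions $B_1,B_2$, fix $\rho\in(-1,1)$ and put
\[
\vk W=(W_1,W_2)^\top=(B_1,\ \rho B_1+\rho^*B_2)^\top,\qquad
\rho^*=\sqrt{1-\rho^2},\qquad
\Sigma=\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix}.
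\]
For $a\le1$ and $c_1,c_2\in\R$ write $\vk a=(1,a)^\top$ and $\vk c=(c_1,c_2)^\top$. Inequalities between vectors are read componentwise. With initial capitals $u$ and $au$, the simultaneous ruin probability is
\[
\psi(u,au)\coloneqq\pk{\exists_{t\in[0,1]}: \vk W(t)-\vk ct>u\vk a}.
\]
Other finite horizons and other volatilities reduce to this case by scaling. The role of $h_1$ is now played by
\[
h(\vk x)\coloneqq\pk{\exists_{t\ge0}: \vk W(t)-\vk at>\vk x},\qquad \vk x\in\R^2,
\]
which depends neither on $u$ nor on $\vk c$.

\begin{prop}\label{prop}
For every $u>0$ and $\vk c\in\R^2$,
\begin{equation}\label{rep}
\psi(u,au)=\E{h\bigl(u(u\vk a+\vk c-\vk W(1))\bigr)}.
\end{equation}
\end{prop}

The asymptotics of $\psi(u,au)$ as $u\to\infty$ is the main result of D\c{e}bicki, Hashorva and Michna \cite{DHM}. Their proof cuts the time interval at $1-T/u^2$ and has three stages. First, the initial part is discarded by a stopping-time bound. Second, on the terminal window the process is conditioned on $\vk W(1)$ and shown to converge weakly after rescaling, with Piterbarg's inequality supplying a majorant. Third, $T$ tends to infinity, and a summation over unit intervals shows that the limiting constant is finite.

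The same cut and iterated limit are used in the $d$-dimensional extension \cite{DHK} and in the recent work of Lu \cite{Lu}, whose argument covers the present model for $c_1,c_2>0$. By conditioning at the left end of the window, Lu avoids weak convergence and Piterbarg's inequality. That proof keeps the stopping-time bound, quotes bivariate Gaussian tail asymptotics, and identifies the constant by a change of measure and time reversal. For more general vector-valued Gaussian processes see \cite{DHW} and the preprint \cite{Pre} (of which we have seen only an excerpt), and for the infinite horizon see \cite{DHJR}.

Proposition \ref{prop} removes the need to cut the interval. The function $h$, which \cite{DHM} reaches as an iterated limit of conditional probabilities, is already the exact conditional ruin probability for every $u$. It remains to pass to the limit in a Gaussian integral, and a single exponential bound on $h$ both justifies this and shows that the constant is finite.

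The tools are classical. Turning a crossing problem for a Brownian bridge into one for a straight line on a half-axis goes back to Doob \cite{Doob}; see \cite{SY,AP} for later uses of time inversion in boundary crossing. The bound on $h$ is Lundberg's inequality with its usual martingale proof, see e.g.\ \cite{AA}. From \cite{DHM} we keep the rescaling of the terminal value, the device of perturbing exponents by $\pm\ve$, and the evaluation of the factor $2$ through \eqref{one}. Regression of the second coordinate on the first for $a\le\rho$ is also used in \cite{Lu}. Our contribution is the observation that \eqref{rep} lets these tools prove the whole theorem. Besides elementary properties of Brownian motion, we use only \eqref{one} and the maximal inequality for non-negative supermartingales.

Section 2 states the theorem and its consequence for the ruin time. Section 3 contains the proofs.

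\section{Main result}

Denote by $\varphi$ and $\Phi$ the standard normal density and distribution function, and by $\varphi_\rho$ the density of $\vk W(1)$. We write $f\sim g$ if $f(u)/g(u)\to1$ as $u\to\infty$. For $a\in(\rho,1]$ put
\[
\vk\lambda=\Sigma^{-1}\vk a=\Bigl(\frac{1-a\rho}{1-\rho^2},\ \frac{a-\rho}{1-\rho^2}\Bigr)^\top,
\qquad
C_{a,\rho}=\int_{\R^2}h(\vk x)e^{\vk\lambda^\top\vk x}\td\vk x .
\]
Both components of $\vk\lambda$ are positive.

\begin{theo}[{\cite[Theorem 2.1]{DHM}}]\label{main}
Let $\rho\in(-1,1)$ and $c_1,c_2\in\R$.\\
i) For $a\in(\rho,1]$ we have $C_{a,\rho}\in(0,\infty)$ and
\[
\psi(u,au)\sim C_{a,\rho}\,u^{-2}\varphi_\rho(u+c_1,au+c_2).
\]
ii) For $a\le\rho$ we have
\[
\psi(u,au)\sim 2p\sqrt{2\pi(1-\rho^2)}\,e^{\frac{(c_2-\rho c_1)^2}{2(1-\rho^2)}}\,u^{-1}\varphi_\rho(u+c_1,\rho u+c_2),
\]
where $p=1$ if $a<\rho$ and $p=\Phi\bigl((\rho c_1-c_2)/\rho^*\bigr)$ if $a=\rho$.
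\end{theo}

In \cite{DHM} the number $p$ is written $\Phi^*(c_1\rho-c_2)$. The statement there has a third item, which is a comment distinguishing $C_{a,\rho}$ from Pickands constants and requires no proof.

\begin{remark}
In case i) the proof gives slightly more. Since $\varphi_\rho$ is Lipschitz, \eqref{decay} and \eqref{exact1} below show that the relative error is $O(1/u)$. If $\vk c=\vk 0$, the integrand in \eqref{exact1} increases with $u$, so the approximation is an upper bound for $\psi(u,au)$ for every $u>0$.
\end{remark}

We also recover the limit law of the ruin time
\[
\tau(u)=\inf\{t\in[0,1]:\vk W(t)-\vk ct>u\vk a\},\qquad \inf\emptyset=\infty.
\]

\begin{cor}[{\cite[Theorem 2.3]{DHM}}]\label{time}
Let $a\le1$, $\vk b=(1,\max(a,\rho))^\top$ and $q=\vk b^\top\Sigma^{-1}\vk b$. For every $x\ge0$,
\[
\lim_{u\to\infty}\pk{u^2(1-\tau(u))>x\mid\tau(u)\le1}=e^{-qx/2}.
\]
\end{cor}

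\section{Proofs}

\subsection{Proof of Proposition \ref{prop}}
The continuous centred Gaussian process $\widehat{\vk W}(r)=r\vk W(1/r)$, $r\ge1$, has covariance $rr'\min(1/r,1/r')\Sigma=\min(r,r')\Sigma$. It therefore has the law of $\vk W(r)$, $r\ge1$. By independence of increments and scaling,
\[
\vk V(s)=u\bigl(\widehat{\vk W}(1+s/u^2)-\widehat{\vk W}(1)\bigr),\qquad s\ge0,
\]
is a copy of $\vk W$ independent of $\widehat{\vk W}(1)=\vk W(1)$.

Ruin cannot occur at $t=0$, because $u>0$. The relation $1/t=1+s/u^2$ is a bijection between $t\in(0,1]$ and $s\in[0,\infty)$. Dividing the ruin inequality by $t$, we get
\begin{align*}
\vk W(t)-\vk ct>u\vk a
&\iff \vk W(1)+\vk V(s)/u-\vk c>u\vk a+\vk as/u\\
&\iff \vk V(s)-\vk as>u\bigl(u\vk a+\vk c-\vk W(1)\bigr).
\end{align*}
Conditioning on $\vk W(1)$ gives \eqref{rep}. \qed

\subsection{Proof of Theorem \ref{main}}
We use Lundberg's inequality in the following form.

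\begin{lem}\label{lund}
If $\vk\mu\in[0,\infty)^2$ and $\vk\mu^\top\Sigma\vk\mu\le2\vk\mu^\top\vk a$, then $h(\vk x)\le e^{-\vk\mu^\top\vk x}$ for all $\vk x\in\R^2$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{lund}.}
By the assumption, $M(t)=e^{\vk\mu^\top(\vk W(t)-\vk at)}$ is a continuous positive supermartingale with $M(0)=1$. The maximal inequality gives $\pk{\sup_{t\ge0}M(t)\ge z}\le1/z$ for all $z>0$. Since $\vk\mu\ge\vk 0$, the event defining $h(\vk x)$ implies $\sup_{t\ge0}M(t)\ge e^{\vk\mu^\top\vk x}$. \qed

\medskip
i) Let $a\in(\rho,1]$. We have $\vk\lambda>\vk 0$ and $0<\vk\lambda^\top\Sigma\vk\lambda=\vk\lambda^\top\vk a<2\vk\lambda^\top\vk a$. Hence, for some $\ve>0$, Lemma \ref{lund} applies to all four vectors $\vk\mu=\vk\lambda+(\pm\ve,\pm\ve)^\top$. Choosing the signs to be those of $x_1$ and $x_2$, we obtain
\begin{equation}\label{decay}
h(\vk x)e^{\vk\lambda^\top\vk x}\le e^{-\ve(|x_1|+|x_2|)},\qquad\vk x\in\R^2.
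\end{equation}
Thus $C_{a,\rho}<\infty$. Also $C_{a,\rho}>0$, because $h(\vk x)=1$ for $\vk x<\vk 0$.

Expanding the quadratic form in $\varphi_\rho$ shows that
\begin{equation}\label{dens}
\frac{\varphi_\rho(u\vk a+\vk c-\vk x/u)}{\varphi_\rho(u\vk a+\vk c)}
=e^{\vk\lambda^\top\vk x}\,\frac{\varphi_\rho(\vk c-\vk x/u)}{\varphi_\rho(\vk c)}.
\end{equation}
So the substitution $\vk W(1)=u\vk a+\vk c-\vk x/u$, whose Jacobian is $u^{-2}$, turns \eqref{rep} into
\begin{equation}\label{exact1}
\frac{\psi(u,au)}{u^{-2}\varphi_\rho(u\vk a+\vk c)}
=\int_{\R^2}h(\vk x)e^{\vk\lambda^\top\vk x}\,\frac{\varphi_\rho(\vk c-\vk x/u)}{\varphi_\rho(\vk c)}\td\vk x .
\end{equation}
The last fraction is at most $\varphi_\rho(\vk 0)/\varphi_\rho(\vk c)$ and tends to $1$ as $u\to\infty$. By dominated convergence the integral tends to $C_{a,\rho}$.

\medskip
ii) Let $a\le\rho$. Recall that $W_2(1)=\rho W_1(1)+\rho^*N$, where $N=B_2(1)$ is independent of $W_1(1)$. This time we substitute only $W_1(1)=u+c_1-x/u$ in \eqref{rep}. With the one-dimensional version of \eqref{dens}, this gives
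\begin{equation}\label{exact2}
\frac{\psi(u,au)}{u^{-1}\varphi(u+c_1)}
=\int_{\R}\E{h(x,Y_u(x))}e^{x}\,\frac{\varphi(c_1-x/u)}{\varphi(c_1)}\td x,
\end{equation}
where
\[
Y_u(x)=\rho x-u\bigl((\rho-a)u+\rho c_1-c_2+\rho^*N\bigr).
\]

Fix $x$ and let $u\to\infty$. If $a<\rho$, then $Y_u(x)\to-\infty$. If $a=\rho$, then $Y_u(x)$ tends to $-\infty$ or $+\infty$ according as $\rho c_1-c_2+\rho^*N$ is positive or negative. In both cases the limit is $-\infty$ with probability $p$ and $+\infty$ with probability $1-p$.

As $y\downarrow-\infty$, the events defining $h(x,y)$ increase to the event in \eqref{one}, so $h(x,y)\uparrow h_1(x)$. As $y\to+\infty$ we have $h(x,y)\to0$, by Lemma \ref{lund} with $\vk\mu=(1,\ve)^\top$ and $\ve>0$ so small that $1+2\rho\ve+\ve^2\le2+2a\ve$. Since $h_1(x)e^x=e^{-|x|}$, it follows that
\[
\E{h(x,Y_u(x))}e^x\le e^{-|x|}
\qquad\text{and}\qquad
\lim_{u\to\infty}\E{h(x,Y_u(x))}e^x=p\,e^{-|x|}.
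\]
The last fraction in \eqref{exact2} is again bounded and tends to $1$. By dominated convergence the integral tends to $p\int_\R e^{-|x|}\td x=2p$. This is the assertion, because
\[
\varphi(u+c_1)=\sqrt{2\pi(1-\rho^2)}\,e^{\frac{(c_2-\rho c_1)^2}{2(1-\rho^2)}}\,\varphi_\rho(u+c_1,\rho u+c_2).
\]
\qed

\subsection{Proof of Corollary \ref{time}}
Write $\psi_{\vk c}(u)$ for $\psi(u,au)$. Both parts of Theorem \ref{main} have the form $\psi_{\vk c}(u)\sim Ku^{-m}\varphi_\rho(u\vk b+\vk c)$ with $K>0$ and $m\in\{1,2\}$. Replace $\vk c$ in \eqref{exact1} and \eqref{exact2} by a vector $\vk c'$ that tends to $\vk c$ as $u\to\infty$. The fractions under the integrals remain bounded and tend to $1$, and $Y_u(x)$ keeps its almost sure limit. Hence, with the same $K$,
\begin{equation}\label{unif}
\psi_{\vk c'}(u)\sim Ku^{-m}\varphi_\rho(u\vk b+\vk c')\qquad\text{as }(u,\vk c')\to(\infty,\vk c).
\end{equation}

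Let $T=1-x/u^2$, with $u$ so large that $T>0$. By continuity of the paths, $\{\tau(u)<T\}$ is the event of simultaneous ruin in $[0,T]$. By scaling, its probability is $\psi_{\sqrt T\vk c}(u/\sqrt T)$. Since $T\to1$, \eqref{unif} yields
\[
\frac{\pk{\tau(u)<T}}{\pk{\tau(u)\le1}}
\sim\frac{\varphi_\rho(u\vk b/\sqrt T+\sqrt T\vk c)}{\varphi_\rho(u\vk b+\vk c)}
=\exp\Bigl(-\frac{qx}{2T}+\frac{x\,\vk c^\top\Sigma^{-1}\vk c}{2u^2}\Bigr)\longrightarrow e^{-qx/2}.
\]
The left-hand side is the conditional probability in the statement. \qed

\begin{thebibliography}{99}

\bibitem{DHM}
K.~D\c{e}bicki, E.~Hashorva, and Z.~Michna, ``Simultaneous ruin probability for two-dimensional Brownian and L\'evy risk models,'' arXiv:1811.04470, 2018.

\bibitem{DHK}
K.~D\c{e}bicki, E.~Hashorva, and N.~Kriukov, ``Pandemic-type failures in multivariate Brownian risk models,'' {\em Extremes}, vol.~25, 2022; arXiv:2008.07480.

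\bibitem{Lu}
C.~Lu, ``Simultaneous ruin probabilities for Brownian risks with a deterministic splitting time,'' arXiv:2611.34648, 2026.

\bibitem{DHW}
K.~D\c{e}bicki, E.~Hashorva, and L.~Wang, ``Extremes of vector-valued Gaussian processes,'' {\em Stochastic Process. Appl.}, vol.~130, 2020.

\bibitem{Pre}
``Exact asymptotics for Gaussian extremes: scalar methods and vector extensions,'' preprint, arXiv:2612.45775.

\bibitem{DHJR}
K.~D\c{e}bicki, E.~Hashorva, L.~Ji, and T.~Rolski, ``Extremal behaviour of hitting a cone by correlated Brownian motion with drift,'' {\em Stochastic Process. Appl.}, vol.~128, 2018; arXiv:1610.09387.

\bibitem{Doob}
J.~L. Doob, ``Heuristic approach to the Kolmogorov--Smirnov theorems,'' {\em Ann. Math. Statist.}, vol.~20, pp.~393--403, 1949.

\bibitem{SY}
P.~Salminen and M.~Yor, ``On hitting times of affine boundaries by reflecting Brownian motion and Bessel processes,'' arXiv:1012.2038, 2010.

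\bibitem{AP}
L.~Alili and P.~Patie, ``Boundary crossing identities for diffusions having the time inversion property,'' arXiv:0904.2680, 2009.

\bibitem{AA}
S.~Asmussen and H.~Albrecher, {\em Ruin Probabilities}, 2nd ed. World Scientific, 2010.

\end{thebibliography}

\end{document}
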